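# Solving the $\bar\partial$-equation in thin tubes by the $L^2$ method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Forstnerič, Løw and Øvrelid on sup-norm, $\mathcal C^k$ and Hölder estimates for the $\bar\partial$-equation in thin tubes around totally real $\mathcal C^1$-submanifolds of $\mathbb C^n$ (theorems 1.1 and 3.1). The solution of least $L^2$ norm on a slightly thinner tube satisfies all of these estimates, in every bidegree. They follow from one local $L^2$ bound and one mean value formula with smooth kernels.

## 1. The results.

We identify $\mathbb C^n$ with $\mathbb R^{2n}$ and write $\partial_1,\dots,\partial_{2n}$ and $\partial^\alpha$ for derivatives in the real coordinates $x_1,\dots,x_{2n}$. A $\mathcal C^1$-submanifold $M\subset\mathbb C^n$ is *totally real* if none of its tangent spaces contains a complex line, and *closed* if it is compact and has no boundary. Let $d_M$ be the Euclidean distance to $M$, and put $\mathcal T_\delta=\mathcal T_\delta M=\{d_M<\delta\}$.

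A $(p,q)$-form $u$ is regarded as the vector of its coefficients in the standard basis, and $|u|$ is the Euclidean length of this vector. The $(p,q)$-forms of class $\mathcal C^l$ on $U$ make up the space $\mathcal C^l_{p,q}(U)$. For a form $u$ on $\mathcal T_\delta$ we set
$$\|u\|_\delta=\sup_{\mathcal T_\delta}|u|,\qquad \omega(u,t)=\sup\{|u(z)-u(w)| : z,w\in\mathcal T_\delta,\ |z-w|\le t\}.$$

Our purpose is to give a simple proof of the following result of Forstnerič, Løw and Øvrelid [FLØ, Theorem 1.1]. Their Hölder and Zygmund estimates are proved as well, in theorem 3.1.

**1.1 Theorem.** *Given a closed totally real $\mathcal C^1$-submanifold $M\subset\mathbb C^n$ and $c\in(0,1)$, one can find $\delta_0\in(0,1]$ and constants $C_0,C_1,\dots$ with the following property. Suppose that $0<\delta\le\delta_0$, $p\ge0$, $q\ge1$, $l\ge1$, and that $u\in\mathcal C^l_{p,q}(\mathcal T_\delta)$ is $\bar\partial$-closed. Then there is a form $v\in\mathcal C^l_{p,q-1}(\mathcal T_\delta)$, depending linearly on $u$, such that $\bar\partial v=u$ on $\mathcal T_{c\delta}$ and*
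$$\|v\|_{c\delta}\le C_0\,\delta\,\|u\|_\delta,\tag{1.1}$$
$$\|\partial^\alpha v\|_{c\delta}\le C_l\big(\delta\,\|\partial^\alpha u\|_\delta+\delta^{1-|\alpha|}\|u\|_\delta\big),\qquad|\alpha|\le l.\tag{1.2}$$
*If $q=1$ and $u=\bar\partial v_0$ for some $v_0\in\mathcal C^{l+1}_{p,0}(\mathcal T_\delta)$, then the same $v$ belongs to $\mathcal C^{l+1}_{p,0}(\mathcal T_\delta)$ and*
$$\|\partial^\beta v\|_{c\delta}\le C_{l+1}\big(\omega(\partial^\beta v_0,\delta)+\delta^{-l}\|u\|_\delta\big),\qquad|\beta|=l+1.\tag{1.3}$$

The proof in [FLØ] constructs a Henkin support function, joins it to the Bochner–Martinelli kernel, and estimates the singular integrals in Koppelman's formula. The case $q>1$ needs a separate argument for the derivatives. Kernels are used there because the usual $L^2$ argument bounds $v$ at a point by its $L^2$ norm over the whole tube, which loses a factor $\delta^{-m/2}$, where $m=\dim M$.

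This loss can be avoided. We take for $v$ the solution of least *unweighted* $L^2$ norm on a pseudoconvex open set between $\mathcal T_{c\delta}$ and $\mathcal T_\delta$, and use its minimality twice.

First, minimality bounds the $L^2$ norm of $v$ on each ball of radius $\delta$ with no loss. Here we adapt an argument of Berndtsson [B]. Second, it makes $v$ co-closed, so that $v$ solves a Poisson equation with constant coefficients. This gives
$$v=\theta_\delta*v+\int_0^\delta\kappa_t*u\,dt,$$
where $\theta_t$ and $\kappa_t$ are dilates of two fixed test functions. All the estimates are read off from this identity. The only substantial result we quote is Hörmander's $L^2$ existence theorem.

Section 2 provides the pseudoconvex set. Section 3 contains the proofs of theorems 1.1 and 3.1, and ends with remarks on earlier work.

## 2. Geometric preliminaries.

Let $B(a,t)$ be the open ball with center $a$ and radius $t$. Put $r=(1-c)/5$. Fix a function $\theta(x)=\Theta(|x|^2)\ge0$, with $\Theta$ smooth, which has integral one and compact support in $B(0,r)$. For any test function $k$ on $\mathbb R^{2n}$ we write $k_t(x)=t^{-2n}k(x/t)$.

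The Levi form of a real function $\varphi$ is related to its real Hessian by
$$\mathcal L\varphi(\xi)=\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k=\tfrac14\big(\operatorname{Hess}\varphi(\xi,\xi)+\operatorname{Hess}\varphi(i\xi,i\xi)\big).$$
We write $\mathcal L\varphi\ge\lambda$ if $\mathcal L\varphi(\xi)\ge\lambda|\xi|^2$ for all $\xi\in\mathbb C^n$.

For $a\in M$ let $P_a$ be the orthogonal projection of $\mathbb R^{2n}$ onto the normal space of $M$ at $a$. Since $M$ is compact and totally real,
$$\gamma=\tfrac14\min\{|P_a\xi|^2+|P_a(i\xi)|^2 : a\in M,\ |\xi|=1\}>0 .$$

**2.1 Lemma.** *For all sufficiently small $\delta>0$ there are a pseudoconvex open set $\Omega$ and a smooth function $\rho:\Omega\to[0,1]$ such that*
$$\mathcal T_{(c+2r)\delta}\subset\Omega\subset\mathcal T_{(1-r)\delta},\qquad \mathcal L\rho\ge\gamma\delta^{-2}\ \text{ on }\Omega.$$

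*Proof.* Put
$$\rho=\delta^{-2}\,\theta_\delta*d_M^2,\qquad\Omega=\{\rho<(1-2r)^2\}.$$
As $d_M$ is 1-Lipschitz, $|\delta\sqrt\rho-d_M|\le r\delta$. This gives both inclusions, because $c+2r=1-3r$.

Given $z\in\Omega$, choose $a\in M$ with $|z-a|<\delta$, and let $L=a+T_aM$. Near $a$, the manifold $M$ is a $\mathcal C^1$ graph over $L$, tangent to $L$ at $a$. Hence each point of $M\cap B(a,4\delta)$ is within $o(\delta)$ of $L$, and each point of $L\cap B(a,4\delta)$ is within $o(\delta)$ of $M$. By compactness this is uniform in $a$ as $\delta\to0$. Therefore
$$|d_M^2-d_L^2|=o(\delta^2)\quad\text{on }B(a,2\delta).$$

The second derivatives of $\theta_\delta$ have $L^1$ norm $O(\delta^{-2})$, so those of $\theta_\delta*(d_M^2-d_L^2)$ are $o(1)$ at $z$. The function $d_L^2(w)=|P_a(w-a)|^2$ is a quadratic polynomial, and convolution with $\theta_\delta$ does not change its second derivatives. Thus at $z$, for $|\xi|=1$ and small $\delta$,
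$$\delta^2\mathcal L\rho(\xi)=\tfrac12\big(|P_a\xi|^2+|P_a(i\xi)|^2\big)+o(1)\ge\gamma .$$
Finally, $-\log\big((1-2r)^2-\rho\big)$ is a plurisubharmonic exhaustion function of $\Omega$. ∎

We fix $\delta_0\le1$ so that the lemma holds for $0<\delta\le\delta_0$.

## 3. Solving the $\bar\partial$-equation in tubes.

Denote the first and second differences of $f$ by
$$D^1_hf(z)=f(z+h)-f(z),\qquad D^2_hf(z)=f(z+h)+f(z-h)-2f(z).$$
Let $N=1$ if $0<s<1$, and $N=2$ if $s=1$. The Hölder seminorm (for $s=1$, the Zygmund seminorm) is
$$|f|_{s,\delta}=\sup|h|^{-s}|D_h^Nf(z)|,$$
taken over all $z$ and $h\ne0$ for which the points involved lie in $\mathcal T_\delta$. The norm of $\Lambda^s(\mathcal T_\delta)$ is $\|f\|_\delta+|f|_{s,\delta}$.

**3.1 Theorem.** *The solution $v$ in theorem 1.1 has the following further property. If $\partial^\alpha u\in\Lambda^s(\mathcal T_\delta)$ for some $|\alpha|\le l$ and $0<s\le1$, then $\partial^\alpha v$ is of class $\mathcal C^1$, and for $1\le j\le2n$*
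$$\|\partial_j\partial^\alpha v\|_{c\delta}\le C_{l,s}\big(\delta^s|\partial^\alpha u|_{s,\delta}+\delta^{-|\alpha|}\|u\|_\delta\big),\tag{3.1}$$
$$|\partial_j\partial^\alpha v|_{s,c\delta}\le C_{l,s}\big(|\partial^\alpha u|_{s,\delta}+\delta^{-|\alpha|-s}\|u\|_\delta\big),\tag{3.2}$$
*where $C_{l,s}$ does not depend on $u$ or $\delta$.*

Since $\delta\le1$, these bounds imply (3.3) and (3.4) of [FLØ]. Thus theorems 1.1 and 3.1 together contain all of Theorem 3.1 in that paper.

Below, $C$ stands for constants that depend only on $n$, $c$, $\gamma$, $s$ and the number of derivatives taken. The norm $\|\cdot\|$ without a subscript and the inner product $(\cdot,\cdot)$ are those of $L^2(\Omega)$ with Lebesgue measure. On $L^2$ forms, $\bar\partial$ acts in the sense of distributions. We use the following case of [Hö, Lemma 4.4.1].

**Hörmander's theorem.** *Let $\Omega\subset\mathbb C^n$ be a pseudoconvex open set, and let $\varphi\in\mathcal C^2(\Omega)$ be bounded, with $\mathcal L\varphi\ge\lambda$ for a constant $\lambda>0$. For each $\bar\partial$-closed $f\in L^2_{p,q}(\Omega)$, $q\ge1$, there is a $g\in L^2_{p,q-1}(\Omega)$ with $\bar\partial g=f$ and*
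$$\int_\Omega|g|^2e^{-\varphi}\,dV\le\frac2\lambda\int_\Omega|f|^2e^{-\varphi}\,dV.$$

*Construction of the solution.* Take $\Omega$ and $\rho$ from lemma 2.1. The form $u$ is bounded on $\Omega\Subset\mathcal T_\delta$, so Hörmander's theorem with $\varphi=\rho$ gives a solution in $L^2_{p,q-1}(\Omega)$. Subtract its orthogonal projection onto the closed subspace $\ker\bar\partial$. We obtain the unique $v\in L^2_{p,q-1}(\Omega)$ with
$$\bar\partial v=u,\qquad v\perp\ker\bar\partial.\tag{3.3}$$
It depends linearly on $u$.

We shall study $v$ on $W=\mathcal T_{(c+r)\delta}$. For $z\in W$ we have $B(z,r\delta)\subset\Omega$, so all the convolutions below are defined on $W$.

**3.2 Lemma.** (The local $L^2$ bound.) *For every $a\in\mathbb C^n$,*
$$\|v\|_{L^2(\Omega\cap B(a,\delta))}\le C\delta^{n+1}\|u\|_\delta.$$

*Proof.* Put $A=4/\sqrt\gamma$, $\epsilon=\min\{\gamma/2,\,1/(2A)\}$, and
$$\psi(z)=\epsilon\sqrt{1+|z-a|^2/\delta^2}.$$
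Then $|\nabla\psi|\le\epsilon/\delta$ and $\operatorname{Hess}\psi\le\epsilon\delta^{-2}I$. Hence $|\bar\partial\psi|\le\epsilon/(2\delta)$ and $\mathcal L(\rho-2\psi)\ge\gamma/(2\delta^2)$.

Apply Hörmander's theorem with $\varphi=\rho-2\psi$ to the $\bar\partial$-closed $L^2$ form
$$f=\bar\partial(e^{-2\psi}v)=e^{-2\psi}(u-2\,\bar\partial\psi\wedge v).$$
Since $0\le\rho\le1$ and $4e<16$, we get a solution of $\bar\partial g=f$ with $\|e^\psi g\|\le A\delta\|e^\psi f\|$. The difference $e^{-2\psi}v-g$ lies in $\ker\bar\partial$, so it is orthogonal to $v$. Consequently
$$\|e^{-\psi}v\|^2=(e^{-2\psi}v,v)=(g,v)\le\|e^\psi g\|\,\|e^{-\psi}v\|,$$
and therefore
$$\|e^{-\psi}v\|\le A\delta\|e^\psi f\|\le A\delta\|e^{-\psi}u\|+A\epsilon\|e^{-\psi}v\|.$$
The last term is finite and $A\epsilon\le1/2$, so it can be absorbed on the left. As $\int_{\mathbb C^n}e^{-2\psi}dV=C\delta^{2n}$, we find
$$\|e^{-\psi}v\|\le2A\delta\|e^{-\psi}u\|\le C\delta^{n+1}\|u\|_\delta.$$
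It remains to note that $\psi\le\epsilon\sqrt2$ on $B(a,\delta)$. ∎

Since $\|\partial^\beta(\theta_\delta)\|_{L^2(\mathbb C^n)}=C\delta^{-n-|\beta|}$, the lemma and the Cauchy–Schwarz inequality give, for every multiindex $\beta$,
$$|\partial^\beta(\theta_\delta*v)|\le C\delta^{1-|\beta|}\|u\|_\delta\quad\text{on }W.\tag{3.4}$$

**3.3 Lemma.** (The mean value formula.) *There is an odd, smooth, matrix-valued function $\kappa$ with compact support in $B(0,r)$, independent of $u$ and $\delta$, such that almost everywhere on $W$*
$$v=\theta_\delta*v+\int_0^\delta\kappa_t*u\,dt.\tag{3.5}$$

*Proof.* Let $\bar\partial^*$ be the formal adjoint of $\bar\partial$. We have $\bar\partial^*v=0$ in the sense of distributions. For $q=1$ this holds by degree, and for $q>1$ it holds because (3.3) makes $v$ orthogonal to $\bar\partial$ of every test form.

The operator $-4(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)$ is the Euclidean Laplacian $\Delta$ acting on each coefficient. Hence
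$$\Delta v=-4\,\bar\partial^*u=\sum_{j=1}^{2n}Q_j\,\partial_ju$$
for certain constant matrices $Q_j$. Define
$$\kappa(x)=\theta(x)\sum_jx_jQ_j,\qquad\eta(x)=\frac12\int_{|x|^2}^\infty\Theta(\tau)\,d\tau .$$
Then $\eta\in\mathcal C_0^\infty(B(0,r))$ and $\partial_j\eta=-x_j\theta$, so
$$\frac{\partial}{\partial t}\theta_t=-\frac1t\Big(\sum_j\partial_j(x_j\theta)\Big)_t=\frac1t(\Delta\eta)_t=t\,\Delta(\eta_t).$$
For $0<t\le\delta$ it follows that on $W$
$$\frac\partial{\partial t}(\theta_t*v)=t\,\eta_t*\Delta v=\sum_j(\partial_j\eta)_t*Q_ju=-\kappa_t*u.$$
Integrate over $\tau\le t\le\delta$ and let $\tau\to0$. Since $\theta_\tau*v\to v$ in $L^2(W)$ and $\kappa_t*u$ is uniformly bounded, we obtain (3.5). ∎

*Proof of theorem 1.1.* In (3.5) the term $\theta_\delta*v$ is smooth, and
$$\kappa_t*u(z)=\int\kappa(x)\,u(z-tx)\,dV(x).$$
Differentiating under the integral, we see that $v$ is of class $\mathcal C^l$ on $W$ and
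$$\partial^\alpha v=\partial^\alpha(\theta_\delta*v)+\int_0^\delta\kappa_t*\partial^\alpha u\,dt,\qquad|\alpha|\le l.\tag{3.6}$$
The first term is bounded by (3.4), and the second by $\delta\,\|\kappa\|_{L^1}\|\partial^\alpha u\|_\delta$. This proves (1.1) and (1.2).

Suppose that $q=1$ and $u=\bar\partial v_0$ with $v_0$ of class $\mathcal C^{l+1}$. Then $v-v_0$ has holomorphic coefficients on $\Omega$. Since $\theta$ is radial, $v-v_0=\theta_\delta*(v-v_0)$ on $W$. Thus $v$ is of class $\mathcal C^{l+1}$ there, and for $|\beta|=l+1$
$$\partial^\beta v=\partial^\beta(\theta_\delta*v)+\big(\partial^\beta v_0-\theta_\delta*\partial^\beta v_0\big).$$
The expression in the last parentheses is at most $\omega(\partial^\beta v_0,\delta)$ in length. Together with (3.4) this proves (1.3).

To obtain a form on all of $\mathcal T_\delta$, multiply $v$ by a fixed function in $\mathcal C_0^\infty(W)$ that equals one on $\mathcal T_{c\delta}$. ∎

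*Proof of theorem 3.1.* Put $f=\partial^\alpha u$ and $b=|f|_{s,\delta}$. For $\beta\ne0$ the function $\partial^\beta\kappa$ has integral zero. Hence, for $z\in W$ and $0<t\le\delta$,
$$\partial^\beta(\kappa_t*f)(z)=t^{-|\beta|}\int\partial^\beta\kappa(x)\,\big(f(z-tx)-f(z)\big)\,dV(x).$$
If $|\beta|$ is odd, then $\partial^\beta\kappa$ is even, and the difference in the integrand may be replaced by $\frac12D^2_{tx}f(z)$.

We use this with $|\beta|=1$ and $|\beta|=N+1$, both of which are odd when $s=1$. It shows that $H^t=\partial_j(\kappa_t*f)$ satisfies
$$|H^t|\le Cb\,t^{s-1},\qquad|\nabla^NH^t|\le Cb\,t^{s-1-N}\qquad\text{on }W.\tag{3.7}$$
The first bound is integrable at $t=0$. So (3.6) can be differentiated once more, with the continuous result
$$\partial_j\partial^\alpha v=\partial_j\partial^\alpha(\theta_\delta*v)+\int_0^\delta H^t\,dt.$$
Now (3.4) and (3.7) give (3.1).

For (3.2) we must bound $D_h^N\partial_j\partial^\alpha v(z)$ for $z\in\mathcal T_{c\delta}$. If $|h|\ge r\delta$, apply (3.1) at each of the two or three points involved. If $|h|<r\delta$, the segment from $z-h$ to $z+h$ lies in $W$, and (3.4) and (3.7) give
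$$|D_h^N\partial_j\partial^\alpha v(z)|\le C|h|^N\delta^{-|\alpha|-N}\|u\|_\delta+Cb\int_0^\infty\min\{t^{s-1},\,|h|^Nt^{s-1-N}\}\,dt.$$
Because $0<s<N$, the integral equals $\big(\frac1s+\frac1{N-s}\big)|h|^s$, and $|h|^N\delta^{-N}\le|h|^s\delta^{-s}$. This proves (3.2). ∎

*Remark on non-closed submanifolds.* The proof also gives the extension stated in [FLØ, Remark 3 after Theorem 3.1], which covers manifolds with boundary. Let $M'$ be any totally real $\mathcal C^1$-submanifold, $K\subset M'$ a compact set, and $K'$ a compact neighborhood of $K$ in $M'$. The form $u$ is now given on $\mathcal T_\delta K'$, and the equation and estimates are wanted on $\mathcal T_{c\delta}K$.

Choose a compact neighborhood $K''$ of $K$ in the relative interior of $K'$. Take a smooth $\chi:\mathbb C^n\to[0,1]$ that vanishes near $K$ and equals one near the closure of $K'\setminus K''$. In lemma 2.1 use
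$$\rho=\delta^{-2}\theta_\delta*d_{K'}^2+\chi,$$
and define $\gamma$ by taking the minimum over $a\in K''$. For small $\delta$ we get
$$\mathcal T_{(c+2r)\delta}K\subset\Omega\subset\mathcal T_{(1-r)\delta}K'.$$
Moreover $\chi<1$ on $\Omega$, so each $z\in\Omega$ is within $\delta$ of a point $a\in K''$, and $K'$ coincides with $M'$ in $B(a,4\delta)$. The term $\chi$ adds only $O(\delta^2)$ to $\delta^2\mathcal L\rho$, so the Levi form bound persists. Section 3 then applies unchanged, with $W=\mathcal T_{(c+r)\delta}K$.

*Remarks on earlier work.* Hörmander and Wermer [HöW] used $L^2$ estimates in shrinking tubes to prove approximation theorems on totally real manifolds, with a loss of derivatives. Harvey and Wells [HaW], and then Range and Siu [RS], obtained sharp approximation results by integral kernels, and [FLØ] continues that line. The function $\rho$ of lemma 2.1 is a substitute, at the single scale $\delta$, for the strictly plurisubharmonic functions comparable to $d_M^2$ that appear in those papers. We know of no earlier proof of the full theorem other than that in [FLØ].

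The work closest in method is Berndtsson's note [B]. For $(0,1)$-forms on a fixed domain, he proves a weighted sup-norm estimate for the minimal solution in $L^2(e^{-k\phi})$. With $k=\delta^{-2}$ this is a near relative of (1.1) for $q=1$. The proof of lemma 3.2 is an adaptation of his proof of [B, Theorem 2.1]: multiply the minimal solution by a weight, apply Hörmander's theorem, and absorb the error. That device goes back to Donnelly and Fefferman [DoF]; see also Delin [De] and Berndtsson and Charpentier [BC]. We claim no novelty for it.

Berndtsson passes to pointwise bounds by a local change of frame and the Bochner–Martinelli formula, and does not treat derivatives or higher degrees. Here the weights appear only in the auxiliary applications of Hörmander's theorem, and not in the definition of $v$. This is why $v$ satisfies a Poisson equation with constant coefficients, and why the single identity (3.5) covers all degrees and all the norms.

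That identity is a smoothed form of the classical mean value formula for Poisson's equation. Splitting the $t$-integral at $t=|h|$ is the standard way to estimate Hölder and Zygmund norms; compare [S, Chapter V].
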